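\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mc}{\operatorname{MC}}
\newcommand{\cdgl}{\mathrm{cDGL}}
\newcommand{\lasu}{\mathfrak{L}}
\newcommand{\masu}{\mathfrak{M}}
\newcommand{\asu}{\mathscr{A}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\lib}{\mathbb{L}}
\newcommand{\libc}{\widehat{\mathbb{L}}}
\newcommand{\G}{\mathbin{\mathcal{G}}}

\begin{document}

\title{A universal Maurer-Cartan form, gauge fixing\\ and DGL realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Buijs, F\'elix, Murillo and Tanr\'e: the realization $\langle L\rangle=\Hom_{\cdgl}(\lasu_\bullet,L)$ of a complete differential graded Lie algebra is isomorphic to Getzler's nerve $\gamma_\bullet(L)$ and is a strong deformation retract of $\mc(\asu_\bullet\cotimes L)$. One fixed point equation gives the isomorphism. A second one gives the retraction and a formula for the homotopy, natural in $L$. The proof uses no homotopy transfer, no infinity structures, no Kan condition and no homotopy groups.
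\end{abstract}

\section*{Introduction}

The Lawrence-Sullivan interval \cite{LS} is the one-dimensional term of a cosimplicial complete differential graded Lie algebra (cDGL) $\lasu_\bullet=\libc(s^{-1}\Delta^\bullet)$, constructed by Buijs, F\'elix, Murillo and Tanr\'e in \cite{pri}. It defines the \emph{realization}
$$
\langle L\rangle=\Hom_{\cdgl}(\lasu_\bullet,L)
$$
of a cDGL $L$. Two older simplicial sets are attached to $L$ by means of the polynomial forms $\asu_\bullet$ on the standard simplices: Hinich's $\mc(\asu_\bullet\cotimes L)$ \cite{hi}, and Getzler's \emph{nerve} $\gamma_\bullet(L)$ \cite{getz}, which consists of the Maurer-Cartan forms killed by Dupont's homotopy $K$. The purpose of this paper is to give a simpler proof of their comparison \cite[Theorems 0.1 and 0.2]{BFMT}. No finiteness or boundedness condition is imposed on $L$.

\begin{theorem}\label{principal}
Every cDGL $L$ has explicit simplicial maps
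$$
\xymatrix{\mc(\asu_\bullet\cotimes L)\ar@<0.75ex>[r]^-p&\langle L\rangle\ar@<0.75ex>[l]^-i}
$$
with $pi=\id$, and an explicit simplicial homotopy from $\id$ to $ip$ which is constant on the image of $i$. The maps and the homotopy are natural in $L$.
\end{theorem}

\begin{theorem}\label{nerve}
The map $i$ is an isomorphism of $\langle L\rangle$ onto $\gamma_\bullet(L)$.
\end{theorem}

The earlier proofs pass through the $L_\infty$-structure transferred to the cochains $C^*(\Delta^\bullet)\otimes L$, and compare its Maurer-Cartan set with each of the three simplicial sets. The comparison with $\langle L\rangle$ uses tree combinatorics \cite{BFMT} or operads \cite{RN}. The one with $\gamma_\bullet(L)$ is the formal Kuranishi theorem of Getzler and Bandiera \cite{Ban,getz2}. The one with $\mc(\asu_\bullet\cotimes L)$ uses the Kan condition together with Berglund's computation of homotopy groups \cite{ber} in \cite{BFMT}, and towers of fibrations in \cite{RN}.

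We dispense with this intermediate object. Let $u_n$ be the signed sum of the Whitney forms on $\Delta^n$, each tensored with the generator of its face. The equations
$$
X_n=u_n-\tfrac12K[X_n,X_n]\qquad\text{and}\qquad \xi=K(\xi\G x+D\xi),
$$
where $\G$ is the gauge action on a Maurer-Cartan form $x$, are both solved by iteration. The first gives the isomorphism $i(f)=f(X_n)$ and also constructs $\lasu_\bullet$. The second gives the retraction $x\mapsto\xi\G x$, and the homotopy is obtained by multiplying $\xi$ by a sum of barycentric coordinates. Beyond linear homological algebra, we need only Dupont's identities for $K$ and the fact that gauge transformations permute Maurer-Cartan elements.

Section \ref{prelim} fixes conventions. In Section \ref{universal} we prove Theorem \ref{nerve}. There we also show that $\lasu_\bullet$ is unique as a cosimplicial object, because the uniqueness theorem \cite[Theorem 2.8]{pri} is stated for cofaces only. In Section \ref{gauge} we prove Theorem \ref{principal}, and deduce that the particular maps chosen in \cite{BFMT} also form a strong deformation retraction.

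\smallskip

Several of the ideas are borrowed. Defining the differential of a free Lie algebra by the flatness of a universal form is Chen's method of formal connections \cite{chen,hain}. Lemma \ref{flat} is Kuranishi's argument \cite{kur} as adapted in \cite{getz,Ban,getz2}; we run it before knowing that the differential squares to zero, much as in Getzler's proof of the transfer theorem \cite{getz2}. Gauge fixing also goes back to Kuranishi. The closest precedent for Section \ref{gauge} is the local simplicial deformation retraction that \v Severa and \v Sira\v n construct analytically for differential graded manifolds \cite[\S8]{SS}. Once transfer and the formal Kuranishi theorem are available, one can also obtain homotopy equivalences by splitting off a contractible simplicial vector space; compare \cite[\S1.2]{Ban} and \cite[Appendix C.5]{Bro}. A natural retraction onto $\gamma_\bullet(L)$ is built by perturbation theory in \cite{getz3}. Unlike \cite{Ban,getz,getz3,RN}, we do not treat $L_\infty$-algebras.

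\section{Preliminaries}\label{prelim}

Vector spaces are $\mathbb Z$-graded over a field of characteristic zero, differentials have degree $-1$, and the Koszul sign rule applies.

A \emph{complete} graded Lie algebra has a filtration $L=L^1\supset L^2\supset\cdots$ with $[L^j,L^k]\subset L^{j+k}$ and $L=\varprojlim L/L^k$. Morphisms and derivations are required to preserve it. In \cite{BFMT} the filtration is the lower central series, and this requirement is then automatic. For $V$ finite dimensional, $\libc(V)=\prod_{k\ge1}\lib^k(V)$ is filtered by bracket length, which is its lower central series. Its derivations, and its morphisms to complete Lie algebras, are freely determined by their values on $V$.

A self-map $\Phi$ of a homogeneous component of $L$ is \emph{contracting} if $v-w\in L^k$ implies $\Phi(v)-\Phi(w)\in L^{k+1}$. By completeness it has exactly one fixed point, $\lim_j\Phi^j(0)$.

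For a cDGL $(L,D)$, let $\mc(L)=\{x\in L_{-1}\mid Dx+\frac12[x,x]=0\}$. The \emph{gauge action} of $\xi\in L_0$ is
\begin{equation}\label{action}
\xi\G x=x-D\xi+\sum_{j\ge1}\ad_\xi^j\Bigl(\frac{x}{j!}-\frac{D\xi}{(j+1)!}\Bigr).
\end{equation}
It preserves $\mc(L)$, and $(-\xi)\G(\xi\G x)=x$ \cite[\S1]{GM}. Indeed, after adjoining $D$ to $L$, the Maurer-Cartan equation reads $[D+x,D+x]=0$, and $D+\xi\G x$ is the image of $D+x$ under the automorphism $e^{\ad_\xi}$.

Let $\asu_n$ be the algebra of polynomial forms in the barycentric coordinates $t_0,\dots,t_n$ of $\Delta^n$, with $k$-forms in degree $-k$. A monotone map $\theta\colon[m]\to[n]$ acts by $\theta^*t_i=\sum_{\theta(j)=i}t_j$. The \emph{Whitney form} of a face $\sigma=(i_0<\dots<i_k)$ is
$$
\omega_\sigma=k!\sum_{j=0}^k(-1)^jt_{i_j}\,dt_{i_0}\cdots\widehat{dt_{i_j}}\cdots dt_{i_k}.
$$
Its integral is $1$ over $\sigma$ and $0$ over every other face. Thus $\pi(\alpha)=\sum_\sigma(\int_\sigma\alpha)\,\omega_\sigma$ is a projection onto the span of these forms. We use the following classical result.

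\begin{theorem}[{\cite{du}, \cite[\S3]{getz}}]
The projection $\pi$ commutes with $d$ and with every $\theta^*$. Dupont's operator $K\colon\asu_\bullet\to\asu_\bullet$, of degree $1$, commutes with every $\theta^*$ and satisfies
$$
dK+Kd=\id-\pi,\qquad K^2=K\pi=\pi K=0.
$$
\end{theorem}

Let $L$ be a complete graded Lie algebra with a derivation $\partial$ of degree $-1$, not necessarily of square zero. The Lie algebra $\asu_n\cotimes L=\varprojlim_k(\asu_n\otimes L/L^k)$ is complete for the filtration induced by $L$. We let $d,K,\pi,\theta^*,\int_\sigma$ act on the first factor, while $\partial$ and morphisms of Lie algebras act on the second. Then $\partial$ anticommutes with $d$ and $K$, so the derivation $D=d+\partial$ satisfies
\begin{equation}\label{hom}
D^2=\partial^2,\qquad DK+KD=\id-\pi.
\end{equation}
For $x$ of degree $-1$ put $R(x)=Dx+\frac12[x,x]$. Since $[[x,x],x]=0$, we have the \emph{Bianchi identity}
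\begin{equation}\label{bianchi}
DR(x)=\partial^2x+[R(x),x].
\end{equation}
If $L$ is a cDGL, its nerve is the simplicial set
$$
\gamma_\bullet(L)=\{x\in(\asu_\bullet\cotimes L)_{-1}\mid Kx=0,\ R(x)=0\}.
$$

Finally, $s^{-1}\Delta^n$ has a basis element $a_\sigma$ of degree $k-1$ for each $k$-dimensional face $\sigma$. Its boundary $\partial_1$ is zero on vertices and $\partial_1a_\sigma=\sum_j(-1)^ja_{d_j\sigma}$ otherwise, where $d_j$ omits the $j$-th vertex. It is a cosimplicial complex, with $\theta_*a_\sigma=a_{\theta(\sigma)}$ if $\theta$ is injective on $\sigma$, and $\theta_*a_\sigma=0$ if not. We also write $\theta_*$ for the extension to free complete Lie algebras. A \emph{cosimplicial model} is a cosimplicial cDGL with terms $(\libc(s^{-1}\Delta^n),\partial)$ such that:
\begin{enumerate}
\item[(a)] the vertices are Maurer-Cartan elements;
\item[(b)] the linear part of $\partial$ is $\partial_1$;
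\item[(c)] the linear parts of the cosimplicial operators are the maps $\theta_*$.
\end{enumerate}
The objects $\lasu_\bullet$ of \cite[\S3]{pri} and \cite[\S2]{BFMT} have these properties by construction. We use nothing else about them, so $\lasu_\bullet$ may be any cosimplicial model.

\section{The cosimplicial cDGL $\lasu_\bullet$ and the universal Maurer-Cartan form}\label{universal}

In this section we construct a cosimplicial model which represents the nerve, and then show that it is isomorphic to $\lasu_\bullet$.

Let $\masu_n$ be the graded Lie algebra $\libc(s^{-1}\Delta^n)$, as yet without a differential. Put $\varepsilon_k=(-1)^{k(k-1)/2}$ and
$$
u_n=\sum_\sigma\varepsilon_{\dim\sigma}\,\omega_\sigma\otimes a_\sigma\in(\asu_n\cotimes\masu_n)_{-1}.
$$
Define an element $X_n$ of degree $-1$, and then a derivation $\partial$ of $\masu_n$ of degree $-1$, by
\begin{align}
X_n&=u_n-\tfrac12K[X_n,X_n],\label{X}\\
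\partial u_n&=-du_n-\tfrac12\pi[X_n,X_n].\label{partial}
\end{align}
The right hand side of \eqref{X} is a contracting function of $X_n$, so there is a unique solution. The right hand side of \eqref{partial} is a combination of Whitney forms, so comparing coefficients of $\omega_\sigma$ defines $\partial a_\sigma$.

\begin{theorem}\label{represent}
With this derivation and the operators $\theta_*$, the family $\masu_\bullet$ is a cosimplicial model. For every cDGL $L$, the maps
$$
\Hom_{\cdgl}(\masu_n,L)\longrightarrow\gamma_n(L),\qquad f\mapsto f(X_n),
$$
form a natural isomorphism of simplicial sets. The inverse sends $x$ to the morphism $a_\sigma\mapsto\varepsilon_{\dim\sigma}\int_\sigma x$.
\end{theorem}

The proof rests on the following description of the nerve.

\begin{lemma}\label{flat}
Let $L$ be a complete graded Lie algebra with a derivation $\partial$ of degree $-1$. An element $x\in(\asu_n\cotimes L)_{-1}$ satisfies $Kx=0$ and $R(x)=0$ if and only if
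$$
x=\pi x-\tfrac12K[x,x]\qquad\text{and}\qquad\pi R(x)=0.
$$
\end{lemma}

\begin{proof}
Write $R=R(x)$. Either pair of conditions implies $Kx=0$, and then \eqref{hom} gives
$$
KR=x-\pi x+\tfrac12K[x,x].
$$
It remains to see that $KR=0$ and $\pi R=0$ force $R=0$. By \eqref{hom} and \eqref{bianchi},
$$
R=KDR=\partial^2Kx+K[R,x]=K[R,x],
$$
and the only fixed point of the contracting map $K[-,x]$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{represent}]
Let $(L,\partial)$ be as in the lemma, and consider all morphisms of complete graded Lie algebras $f\colon\masu_n\to L$. By freeness, $f\mapsto f(u_n)$ is a bijection onto the elements of degree $-1$ in the image of $\pi$. The element $x=f(X_n)$ is the unique solution of $x=f(u_n)-\frac12K[x,x]$, and $\pi x=f(u_n)$. Hence $f\mapsto f(X_n)$ is a bijection onto the solutions of
$$
x=\pi x-\tfrac12K[x,x],
$$
with the stated inverse. Moreover, by \eqref{partial},
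$$
\pi R(x)=\partial f(u_n)+f\bigl(du_n+\tfrac12\pi[X_n,X_n]\bigr)=(\partial f-f\partial)(u_n).
$$
This vanishes exactly when $\partial f=f\partial$ on the generators, that is, everywhere. By Lemma \ref{flat}, \emph{the morphisms commuting with $\partial$ correspond to the elements with $Kx=0$ and $R(x)=0$.}

Taking $f=\id$ gives $KX_n=0$ and $R(X_n)=0$, so $\partial^2X_n=0$ by \eqref{bianchi}. Applying $\pi$ gives $\partial^2u_n=0$, so the derivation $\partial^2$ vanishes. Thus $\masu_n$ is a cDGL, and we have the required bijection for each $n$.

Let $\theta\colon[m]\to[n]$ be monotone. Then $\theta^*u_n=\theta_*u_m$, since both sides are combinations of Whitney forms with integral $\varepsilon_{\dim\sigma}\,\theta_*a_\sigma$ over each face $\sigma$ of $\Delta^m$. By uniqueness of fixed points,
$$
\theta^*X_n=\theta_*X_m.
$$
The left hand side lies in $\gamma_m(\masu_n)$, so $\theta_*$ commutes with $\partial$ by the correspondence above. The same identity gives $\theta^*f(X_n)=(f\theta_*)(X_m)$, so the bijections are simplicial.

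Property (c) holds by definition. For $n=0$ we have $X_0=a_0$, and \eqref{partial} reads $\partial a_0=-\frac12[a_0,a_0]$. Every vertex is some $\theta_*a_0$, which proves (a). Finally, integrate \eqref{partial} over a face $\sigma$ of dimension $k\ge1$. Modulo brackets, Stokes' formula gives
$$
(-1)^k\varepsilon_k\,\partial a_\sigma\equiv-\varepsilon_{k-1}\sum_j(-1)^ja_{d_j\sigma}.
$$
As $(-1)^k\varepsilon_k=-\varepsilon_{k-1}$, this is (b).
\end{proof}

\begin{remark}
For $n=1$ and $t=t_1$ we have $X_1=x(t)+dt\otimes a_{01}$, with $x(0)=a_0$ and $x(1)=a_1$. The $dt$-component of $R(X_1)=0$ is $x'=\partial a_{01}-[a_{01},x]$. Solving it yields the Lawrence-Sullivan differential, with the signs of \cite{pri}:
$$
\partial a_{01}=[a_{01},a_1]+\frac{\ad_{a_{01}}}{e^{\ad_{a_{01}}}-1}(a_1-a_0).
$$
\end{remark}

The next result serves only to match $\masu_\bullet$ with the other constructions of $\lasu_\bullet$. Its proof is the method of acyclic models \cite{EM}.

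\begin{theorem}\label{unique}
Any two cosimplicial models are isomorphic as cosimplicial cDGL's.
\end{theorem}

\begin{proof}
We recall two facts about a cosimplicial vector space $E^\bullet$ with cofaces $\delta^j$ and codegeneracies $\eta^j$. First,
$$
\nu=(\id-\delta^n\eta^{n-1})\cdots(\id-\delta^1\eta^0)
$$
projects $E^n$ onto $N^nE=\bigcap_j\ker\eta^j$, because $\eta^j\delta^{j+1}=\id$ and $\eta^l\delta^{j+1}\eta^j=\delta^j\eta^{j-1}\eta^l$ for $l<j$. Second, write $e_n=a_{0\dots n}$. For each $w\in N^nE$ there is a unique cosimplicial map $e_n\mapsto w$ defined on the span of the $n$-dimensional faces in $s^{-1}\Delta^\bullet$. It sends $a_\sigma$ to the image of $w$ under the injection $\sigma\colon[n]\to[m]$. It is cosimplicial because every non-injective monotone map out of $[n]$ kills $w$.

In any model, (c) shows that $\nu e_n$ equals $e_n$ modulo brackets. So $e_n\mapsto\nu e_n$ extends to an isomorphism of cosimplicial graded Lie algebras from $\libc(s^{-1}\Delta^\bullet)$, with the operators $\theta_*$, to the model. Its linear part is the identity, and it is the identity for $n=0$. Transporting differentials, we may assume that the operators of both models are exactly the $\theta_*$.

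Write the two differentials as $\partial=\sum_j\partial_j$ and $\partial'=\sum_j\partial'_j$, where the $j$-th terms send generators to brackets of length $j$. Suppose that $\partial_j=\partial'_j$ for $j<k$, as is the case for $k=2$. Then $c=\partial_k-\partial'_k$ is cosimplicial and vanishes on vertices. Comparing $\partial^2=0$ with $\partial'^2=0$ in length $k$ gives $\partial_1c+c\partial_1=0$. We construct a cosimplicial map of degree $0$,
$$
h\colon s^{-1}\Delta^\bullet\longrightarrow E^\bullet=\lib^k(s^{-1}\Delta^\bullet),\qquad\text{with}\quad c=\partial_1h-h\partial_1\ \text{ on }s^{-1}\Delta^\bullet.
$$

Put $h=0$ on vertices. Let $n\ge1$, and suppose that $h$ has been constructed on faces of dimension less than $n$. The element $z=(c+h\partial_1)e_n$ lies in $N^nE$, since the codegeneracies kill $e_n$, and
$$
\partial_1z=(\partial_1h-c)\partial_1e_n=h\partial_1^2e_n=0.
$$
In characteristic zero, $(E^n,\partial_1)$ is a direct summand of the complex $(s^{-1}\Delta^n)^{\otimes k}$. By the K\"unneth formula its homology is concentrated in degree $-k$. As $|z|=n-2>-k$, we have $z=\partial_1w$ for some $w\in E^n$. Set $h(e_n)=\nu w$. Then $\partial_1h(e_n)=\nu z=z$, as required.

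Let $\varphi_k$ be the cosimplicial Lie automorphism extending $\id+h$. On generators, and modulo brackets of length greater than $k$,
$$
\varphi_k\partial-\partial'\varphi_k\equiv c+h\partial_1-\partial_1h=0.
$$
So $\varphi_k\partial\varphi_k^{-1}$ agrees with $\partial'$ through length $k$. It again defines a model, as $\varphi_k$ fixes the vertices, and we can repeat the step with $k+1$. Since $\varphi_k$ is the identity modulo brackets of length at least $k$, the composite $\cdots\varphi_3\varphi_2$ converges to a cosimplicial automorphism which conjugates $\partial$ to $\partial'$.
\end{proof}

We fix an isomorphism $\lasu_\bullet\cong\masu_\bullet$ once and for all, and use it to identify the two.

\begin{proof}[Proof of Theorem \ref{nerve}]
Define $i(f)=f(X_n)$ for $f\in\langle L\rangle_n$, and apply Theorem \ref{represent}.
\end{proof}

\section{Gauge fixing and realization of Lie algebras}\label{gauge}

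We now deform $\mc(\asu_\bullet\cotimes L)$ onto the nerve. Let $L$ be a cDGL and $x\in\mc(\asu_n\cotimes L)$. By \eqref{action}, $\xi$ occurs in $\xi\G x+D\xi$ only inside brackets. Hence the right hand side of
\begin{equation}\label{xi}
\xi=K(\xi\G x+D\xi)
\end{equation}
is a contracting function of $\xi\in(\asu_n\cotimes L)_0$, and there is a unique solution $\xi(x)$.

An $n$-simplex of the simplicial interval $\Delta[1]$ is a monotone map $\tau\colon[n]\to[1]$. We put $t_\tau=\tau^*t_1=\sum_{\tau(j)=1}t_j\in\asu_n$.

\begin{theorem}\label{deform}
The formula
$$
H\colon\mc(\asu_\bullet\cotimes L)\times\Delta[1]\longrightarrow\mc(\asu_\bullet\cotimes L),\qquad H(x,\tau)=\bigl(t_\tau\,\xi(x)\bigr)\G x,
$$
defines a simplicial homotopy from the identity to a retraction $r(x)=\xi(x)\G x$ onto $\gamma_\bullet(L)$. It is constant on $\gamma_\bullet(L)$ and natural in $L$.
\end{theorem}

\begin{proof}
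Each $H(x,\tau)$ is a gauge transform of $x$, hence a Maurer-Cartan element. The maps $\theta^*$ are cDGL morphisms commuting with $K$, so uniqueness in \eqref{xi} gives $\theta^*\xi(x)=\xi(\theta^*x)$. Since also $\theta^*t_\tau=t_{\tau\theta}$, the map $H$ is simplicial. Naturality follows from uniqueness in the same way. For the two constant maps $\tau$ we have $t_\tau=0$ and $t_\tau=1$, so $H$ goes from $\id$ to $r$.

By \eqref{hom}, $KDK=(\id-\pi-DK)K=K$. As $\xi=\xi(x)$ lies in the image of $K$, it follows that $KD\xi=\xi$. Then \eqref{xi} says $K(\xi\G x)=0$, that is, $r(x)\in\gamma_\bullet(L)$. Finally, if $Kx=0$, then $\xi=0$ solves \eqref{xi}, so $H(x,\tau)=x$ for every $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principal}]
Let $p$ be $r$ followed by the inverse of $i\colon\langle L\rangle\to\gamma_\bullet(L)$. Explicitly,
$$
i(f)=f(X_n),\qquad p(x)(a_\sigma)=\varepsilon_{\dim\sigma}\int_\sigma\xi(x)\G x.
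$$
Then $pi=\id$ and $ip=r$, and $H$ is the required homotopy.
\end{proof}

The conclusion does not depend on the choice of the retraction.

\begin{corollary}\label{any}
Let $q\colon\mc(\asu_\bullet\cotimes L)\to\langle L\rangle$ be any simplicial map with $qi=\id$. Then
$$
(x,\tau)\longmapsto\bigl(-t_\tau\,\xi(x)\bigr)\G iq\bigl(H(x,\tau)\bigr)
$$
is a simplicial homotopy from $iq$ to $\id$, constant on the image of $i$.
\end{corollary}

\begin{proof}
The map is a composite of simplicial maps. For $t_\tau=0$ its value is $iq(x)$. As $iq$ fixes $\gamma_\bullet(L)$ pointwise, its value for $t_\tau=1$ is $(-\xi(x))\G r(x)=x$. If $x\in\gamma_\bullet(L)$, then $\xi(x)=0$ and the value is $iq(x)=x$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.7]{BFMT}, $\langle L\rangle$ is identified with $\mc(C^*(\Delta^\bullet)\otimes L)$, and the two maps are $\mc(I_\bullet)$ and $\mc(P_\bullet)$. Here $I_\bullet$ and $P_\bullet$ are the simplicial $L_\infty$-morphisms of homotopy transfer, which satisfy $P_\bullet I_\bullet=\id$. That formulation follows from ours by unwinding the definitions.

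Identify cochains with Whitney forms. For $y\in(C^*(\Delta^n)\otimes L)_{-1}$ put $x_k=\frac1{k!}I_n^{(k)}(y,\dots,y)$. With our sign for $K$, the recursions defining $I_n$ and the transferred brackets $\ell_k$ \cite[\S1.2]{Ban} read $x_1=y$ and, for $k\ge2$,
$$
x_k=-\tfrac12\sum_{j=1}^{k-1}K[x_j,x_{k-j}],\qquad \tfrac1{k!}\ell_k(y,\dots,y)=\tfrac12\sum_{j=1}^{k-1}\pi[x_j,x_{k-j}].
$$
Write $y=f(u_n)$, with $f$ a morphism of graded Lie algebras. The sum $x=\sum_kx_k$ solves $x=y-\frac12K[x,x]$, so $x=f(X_n)$. The Maurer-Cartan equation for $y$ is $Dy+\frac12\pi[x,x]=0$, that is, $\pi R(x)=0$. As we saw, this means $\partial f=f\partial$. Therefore $f\mapsto f(u_n)$ identifies $\langle L\rangle$ with $\mc(C^*(\Delta^\bullet)\otimes L)$, and $i$ with $\mc(I_\bullet)$. Corollary \ref{any} now applies to $q=\mc(P_\bullet)$.
\end{remark}

\end{document}
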